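# Zero sets of Nevanlinna type classes on general pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that on every bounded pseudoconvex domain in $\mathbb C^n$ with $C^2$ boundary, the exponent of convergence of a principal divisor equals the infimum of the orders of growth of its defining functions. On every smoothly bounded pseudoconvex domain of finite type, a principal divisor $Z$ with $\int_Z\delta^{1-\varepsilon}<\infty$ for some $\varepsilon>0$ is defined by a function of the Nevanlinna class. The exponent $1$ is that of the Blaschke condition, which is necessary. No convexity, extremal basis or support function is used. The main tool is that a plurisubharmonic function has a logarithmically plurisubharmonic majorant with almost the same $L^1$ norm.

## 1. Introduction

Let $\delta$ be the distance to the boundary of a bounded smooth domain $\Omega\subset\mathbb C^n$. The zero divisor $Z$ of a function of the Nevanlinna class satisfies the Blaschke condition $\int_Z\delta<\infty$. G. M. Henkin [He] and H. Skoda [Sk2] proved the converse for principal divisors in strictly pseudoconvex domains. S. A. Dautov and G. M. Henkin [DH] treated the weighted classes on the same domains.

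For weakly pseudoconvex domains, progress has followed the description of the boundary geometry. A. Bonami and Ph. Charpentier [BoC] treated ellipsoids, and D.-C. Chang, A. Nagel and E. M. Stein [CNS] treated finite type in $\mathbb C^2$. Convex domains of finite type were handled by J. Bruna, Ph. Charpentier and Y. Dupain [BCD], A. Cumenge [Cu], and K. Diederich and E. Mazzilli [DM]. The lineally convex case is in [CDM], and a class of convex domains of infinite type in $\mathbb C^2$ is in [KR].

These proofs rest on non-isotropic kernel estimates. In [CD], Charpentier and Dupain isolated the underlying geometry through extremal bases, and showed that such bases can fail to exist at a point of finite type. It is now known that finite type implies neither comparability of the invariant metrics [Ed] nor sup-norm estimates for $\bar\partial$ [Du]. On general pseudoconvex domains, $L^2$ methods (compare [Sk1]) give defining functions of polynomial growth, but with a loss of powers of $\delta$.

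We prove that this loss can be made arbitrarily small on every pseudoconvex domain with $C^2$ boundary. For a principal divisor $Z$ and $\beta>\alpha\ge0$,
$$\int_Z\delta^{1+\alpha}<\infty\quad\Longrightarrow\quad Z=\operatorname{div}f\ \text{ with }\int_\Omega\delta^{\beta-1}\log^+|f|<\infty .$$
If $\Omega$ is smooth and of finite type, then $\int_Z\delta^{1-\varepsilon}<\infty$ gives a defining function in the Nevanlinna class itself. Both exponents are sharp. The results are stated in Section 5.1.

The main idea is to obtain the weights from the solution rather than from the boundary. If $u$ is plurisubharmonic, then $\bar\partial(\partial u/\partial z_j)$ has squared length $u_{j\bar j}$ for the Hessian of $u$; B. Berndtsson used this in [Be]. Suppose that $|u|\le W$ with $\log W$ plurisubharmonic. Hörmander's theorem with the weight $1/W$ then bounds $u$, modulo pluriharmonic functions, by the geometric mean of the mass of $W$ and the mass of $\Delta u$. If $W$ has nearly the same integral as $|u|$, this estimate improves itself. We construct such a $W$ on an arbitrary pseudoconvex domain.

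## 2. Notations and organization of the paper

Throughout, $\Omega\subset\mathbb C^n$ is bounded and pseudoconvex with $C^2$ boundary. We write psh for plurisubharmonic and $\mathcal L u$ for the complex Hessian. The symbol $|\partial\psi|^2$ denotes the form $\xi\mapsto|\partial\psi(\xi)|^2$. A divisor is *principal* if some holomorphic function defines it. Integrals over divisors are taken with respect to area, with multiplicities. Convolution kernels are smooth, radial, nonnegative and of integral one.

Let $\psi_0\in C^2(\Omega)$ equal $-\log\delta$ near $\partial\Omega$. By Oka's lemma, $-\mathcal L\delta\ge0$ on $\ker\partial\delta$ near the boundary. Hence $-\mathcal L\delta(\xi)\ge-C|\xi||\partial\delta(\xi)|$, and for every $\eta<1$,
$$\mathcal L\psi_0+C_\eta\,\mathrm{Id}\ge\eta|\partial\psi_0|^2 .\tag{2.1}$$

We use three classical results on a bounded pseudoconvex open set $G$.

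**Ohsawa–Takegoshi [OT].** Suppose $|z_n|\le e$ on $G$, and let $\phi$ be psh. Every holomorphic function on $G\cap\{z_n=1\}$ that lies in $L^2(e^{-\phi})$ extends to $G$, with norm in $L^2(e^{-\phi})$ multiplied by at most an absolute constant.

**Bremermann [Br]** (see also [Si]). A continuous psh function on $G$ is a locally uniform limit of functions $c\max_{j\le k}\log|f_j|$, with $c>0$ and $f_j$ holomorphic.

The third is Hörmander's estimate [Hö], in a form due to Berndtsson and Charpentier [BC]. Its proof is recalled in the Appendix.

**Lemma 2.1.** *Let $\phi$ be psh and let $\psi,B\in C^2(G)$ be real. Suppose that $\Gamma=\mathcal L(\psi+B)$ is positive definite and $\Gamma\ge\eta|\partial\psi|^2$. Let $a\ge0$ satisfy $(1+a)^2<4\eta$. Then, for every smooth $\bar\partial$-closed $(0,1)$-form $f$, there is a solution of $\bar\partial v=f$ with*
$$\int_G|v|^2e^{a\psi-B-\phi}\le C(a,\eta)\int_G|f|_\Gamma^2\,e^{a\psi-B-\phi}.$$

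By (2.1), and because $-\log\delta$ is psh, for every $\beta>-1$ and every psh $\phi$ we can solve $\bar\partial v=f$ with
$$\int|v|^2\delta^\beta e^{-\phi}\le C_\beta\int|f|^2\delta^\beta e^{-\phi}.\tag{2.2}$$
This holds on $\Omega$, and also on the product of $\Omega$ with a ball.

The paper is organized as follows. Section 3 constructs the majorants. Section 4 uses them to solve the Poincaré–Lelong equation near a boundary point. Section 5 states the main theorems and proves them by gluing the local solutions. Section 6 contains some remarks.

## 3. Logarithmically plurisubharmonic majorants

### 3.1. Definition and statement of the result

**Definition 3.1.** $\mathcal P(G)$ is the set of positive continuous functions on $G$ whose logarithm is psh.

This class is stable under sums, products and positive powers. It is also stable under convolution, on a smaller domain.

Let $G\subset B(0,R)$ be a pseudoconvex open set, and put $G_r=\{\operatorname{dist}(\cdot,\partial G)>r\}$. Fix $0\le\gamma<\eta\le1$ and $\nu\ge0$, and let $L$ be a large parameter. We are given a function $\rho$ on $G$ such that
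$$e^{-L}\le\rho\le1,\qquad|\nabla\rho|\le e^L,\qquad-\rho^\eta\ \text{is psh}.$$
Then $-\log\rho$ is psh too. Put $d\lambda=\rho^\nu dV$. In this section, constants depend only on $n,R,\gamma,\eta,\nu$.

**Theorem 3.2.** *There are $q$ and $L_0$ with the following property. If $L\ge L_0$ and $u\in C^1(G)$ is psh with $|u|+|\nabla u|\le e^L$, then there is $W\in\mathcal P(G_{e^{-L}})$ such that*
$$W\ge1+|u|\rho^{-\gamma},\qquad\int_{G_{e^{-L}}}W\,d\lambda\le L^q\int_G\big(1+|u|\rho^{-\gamma}\big)\,d\lambda .$$

The case $\rho\equiv1$ already contains the main idea. The factor $\rho^{-\gamma}$ is needed to approach the boundary measure.

### 3.2. Extension from a sublevel set

**Lemma 3.3.** *Let $U'\Subset U\subset G$ be pseudoconvex open sets, and let $a,h\in[e^{-L},1]$. Let $\chi,\chi_1$ be continuous psh functions on $U$ with $|\chi|\le1$ and $\chi_1\ge\chi+h$. Let $W_0\in\mathcal P(\{\chi<h\})$ satisfy $J_0=\int W_0\,d\lambda\le e^{C_1L}$. Let $E$ be a set such that*
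$$W_0(z)\ge1,\qquad B(z,e^{-C_1L})\subset U'\cap\{\chi<-a\}\qquad(z\in E).$$
*Then there is a continuous $V\ge0$ on $U'$ such that, with $s=C_2L/a$ and $C_2$ depending also on $C_1$:*

1. *$\log V+s\chi_1$ is psh;*
2. *$V\ge e^{-s\chi_1^+}W_0$ on $E$;*
3. *$\int_{U'}V\,d\lambda\le Ch^{-2}J_0$.*

*Proof.* The Hartogs set
$$\widehat U=\{(z,\zeta):z\in U',\ |\zeta|<e^{-\chi(z)}\}$$
is pseudoconvex. Its slice at $\zeta=1$ is $\Sigma=U'\cap\{\chi<0\}\Subset\{\chi<h\}$. Apply Bremermann's theorem and raise the approximating functions to a high power. This gives $p\in(0,1)$, as small as we wish, and a holomorphic map $f$ into some $\mathbb C^k$ with $W_0\le|f|^p\le2W_0$ on $\Sigma$.

We claim that $f$ has an extension $F$ to $\widehat U$ with
$$\int_{\widehat U}|F|^p\,d\lambda\,dA\le CJ_0,\tag{3.1}$$
where $C$ is independent of $p$ and $k$. This is the iteration of Berndtsson and Păun [BP]. Since $f$ is bounded, it has an $L^2$ extension $F$, and then the integral $I(F)$ in (3.1) is finite. Extend each component of $f$ again, using the psh weight $(2-p)\log|F|-\nu\log\rho$. The new extension $F'$ satisfies $\int|F'|^2|F|^{p-2}d\lambda\,dA\le CJ_0$. By Hölder's inequality,
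$$I(F')\le(CJ_0)^{p/2}I(F)^{1-p/2}.$$
Thus $\inf I\le CJ_0$, which proves the claim.

Write $F=\sum_jF_j(z)\zeta^j$ and set
$$V=2\max_{0\le j\le s/p}|F_j|^pe^{-pj\chi_1}.$$
Property (1) is immediate. Cauchy's inequality and the subharmonicity of $|F|^p$ in $\zeta$ give
$$V(z)\le2\sup_{|\zeta|\le e^{-\chi(z)-h}}|F(z,\zeta)|^p\le Ch^{-2}\int|F(z,\zeta)|^p\,dA(\zeta).$$
Together with (3.1), this proves (3).

Let $z\in E$. By (3.1) and the mean value inequality, $|F(z,\zeta)|^p\le e^{C'L}$ for $|\zeta|\le e^{a/2}$. Hence $|F_j(z)|\le e^{C'L/p-ja/2}$. Choose $C_2=2C'+2$. For small $p$ we get
$$\sum_{j>s/p}|F_j(z)|\le\tfrac12\le\tfrac12|f(z)|.$$
Since $F(z,1)=f(z)$, it follows that
$$\max_{j\le s/p}|F_j(z)|^p\ge(2s/p+2)^{-p}|f(z)|^p\ge\tfrac12W_0(z)$$
when $p$ is small. This proves (2). ∎

### 3.3. Proof of Theorem 3.2

Put
$$w=1+(u^++L^{-5}u^-)\rho^{-\gamma},\qquad I=\int_Gw\,d\lambda,\qquad\tau=e^{-3L},\qquad\theta=L^{-2}.$$
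It suffices to find a majorant of $w$ in $\mathcal P(G_{e^{-L}})$ with integral at most $L^qI$, and then to multiply it by $L^5$. We may assume $G_{e^{-L}}\ne\emptyset$, so that $I\ge e^{-CL}$.

We start from the constant majorant $e^{3L}$ and improve it repeatedly. Suppose $W\in\mathcal P(G_r)$ satisfies $W\ge w$ and $\int W\,d\lambda\le e^{CL}$. Write $G^j=G_{r+j\tau}$.

First convolve $W$ with a kernel supported in $B(0,\tau/2)$. This increases $W$ pointwise and multiplies its integral by at most $1+Ce^{-L}$. So we may assume that on $G^1$,
$$1\le w\le W\le e^{CL},\qquad|\nabla W|\le e^{CL}.$$
Put $J=\int_{G^1}W\,d\lambda$.

**Claim.** *If $q$ is large enough and $J\ge L^qI$, there is $W'\in\mathcal P(G^4)$ with $W'\ge w$ and $\int_{G^4}W'\,d\lambda\le2^{-\theta}J$.*

The Claim proves the theorem. Indeed, the process must stop after at most $CL^3$ steps, and $4\tau\cdot CL^3\le e^{-L}$.

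*Proof of the Claim.* At a point where $w\ge W/2$, one of the three terms of $w$ is at least $W/6$. For $A$ and $t$ powers of two, define
$$E^+=\{z\in G^4:\ A\le W<2A,\ \ t\le\rho<2t,\ \ u^+\rho^{-\gamma}\ge W/6\}.$$
Define $E^-$ in the same way, with $L^{-5}u^-$ in place of $u^+$. At most $CL^2$ of these sets are nonempty. Fix $A$ and $t$, and put
$$S=G^1\cap\{W<8A\},\qquad S'=G^2\cap\{W<4A\},\qquad v=\frac{u}{At^\gamma},\qquad y=\frac\rho t .$$
The sets $S'\Subset S$ are pseudoconvex, and $v$ and $-y^\eta$ are psh. Since $W\ge w$, we have
$$v\le8y^\gamma\quad\text{on }S.\tag{3.2}$$

*Step 1: a function of small integral on $S'$.* For $E=E^\pm$ we construct $W_1\in\mathcal P(S')$ with
$$W_1\ge W\ \text{on }E,\qquad\int_{S'}W_1\,d\lambda\le L^{-5}J+L^CI.\tag{3.3}$$

For $E^+$, put
$$\psi=v-y^\eta/24,\qquad W_1=W\,L^{120(\psi-1/12)}.$$
On $E^+$ we have $v\ge1/6$ and $y<2$, so $\psi\ge1/12$. By (3.2) and $\gamma<\eta$, we have $\psi\le C$ on $S$.

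Where $\psi\le1/24$, we have $W_1\le L^{-5}W$. Where $\psi>1/24$, we have $v>1/24$, and $y\le C$ by (3.2). There $w\ge Avy^{-\gamma}\ge cW$, so $W_1\le L^Cw$. This proves (3.3) for $E^+$.

For $E^-$, put
$$\chi=\max\{-1,\ L^{-4}(v-y^\eta+2L^2)\},\qquad W_0=We^{2-y^\eta}.$$
By (3.2), $\chi\le3L^{-2}$ on $S$. On $\{\chi<L^{-2}\}$ we have $v<y^\eta-L^2$, and there are two cases.

- If $y^\eta\ge L^2/2$, then $W_0\le e^{2-L^2/2}W$.
- Otherwise $-v\ge L^2/2\ge y^\gamma$. Then $w\ge L^{-5}A$, so $W_0\le CL^5w$.

Hence
$$\int_{S\cap\{\chi<L^{-2}\}}W_0\,d\lambda\le e^{2-L^2/2}J+CL^5I.$$

On $E^-$ we have $W_0\ge W$ and $v\le-L^5/6$. By the gradient bounds for $u$ and $W$, the balls of radius $e^{-CL}$ centered on $E^-$ lie in $S'\cap\{\chi=-1\}$. Apply Lemma 3.3 with
$$U=S,\qquad U'=S',\qquad a=\tfrac12,\qquad h=L^{-2},\qquad\chi_1\equiv4L^{-2}.$$
Since $\chi_1$ is constant, $\log V$ is psh. Also $e^{-s\chi_1}\ge1/2$, because $s\le CL$. Thus $W_1=1+2V$ satisfies (3.3).

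*Step 2: extension beyond $S'$.* Choose $c>0$ so small that $\chi=cL^{-1}\log(W/3A)$ satisfies $|\chi|\le1$. Put
$$a=h=cL^{-1}\log(4/3),\qquad\chi_1=\chi+h,\qquad U=G^2,\qquad U'=G^3.$$
Then $\{\chi<h\}=S'$ and $\chi_1\le0$ on $E$. The balls of radius $e^{-CL}$ centered on $E$ lie in $G^3\cap\{W<9A/4\}$, which is $U'\cap\{\chi<-a\}$.

Lemma 3.3, applied to $W_1$, gives a function $V_E$ on $G^3$ such that
$$\log V_E+CL\log W\ \text{is psh},\qquad V_E\ge W\ \text{on }E,$$
$$\int_{G^3} V_E\,d\lambda\le CL^2(L^{-5}J+L^CI).$$

*Step 3: the new majorant.* Put $\mathcal V=6+W/4+\sum_EV_E$. Then $\log\mathcal V+CL\log W$ is psh, and $\mathcal V\ge W$ at every point of $G^4$ where $w\ge W/2$. For large $q$ and $L$,
$$\int_{G^3}\mathcal V\,d\lambda\le J/4+CJ/L+L^CI\le J/2.$$

Set $W'=W^{1-\theta}\mathcal V^\theta$. Since $CL\theta\le1-\theta$, its logarithm is psh. Where $w\ge W/2$, we have $W'\ge W\ge w$. Elsewhere, $W'\ge4^{-\theta}W\ge w$. Hölder's inequality gives $\int W'\,d\lambda\le2^{-\theta}J$. ∎

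## 4. The Poincaré–Lelong equation on local domains

### 4.1. Definition of the local domains and statement of the result

**Definition 4.1.** Let $3/4\le\eta<1$. A *local domain of exponent $\eta$* is a bounded pseudoconvex domain $D$, star-shaped with respect to every point of some ball, together with a Lipschitz function $0<\rho\le1$ such that $\rho\simeq\operatorname{dist}(\cdot,\partial D)$ and $-\rho^\eta$ is psh.

For every $P\in\partial\Omega$ and every such $\eta$, the set $\Omega\cap B(P,r)$ is a local domain of exponent $\eta$ when $r$ is small. This is the local form of a construction of Diederich and Fornæss [DF].

To check it, take $\eta<\eta'<1$ and put $\psi=-\log\delta+(C_{\eta'}+1)|z-P|^2$. By (2.1), $\mathcal L\psi\ge\eta|\partial\psi|^2$ near $P$, so $-e^{-\eta\psi}$ is psh. We can therefore use
$$\rho=\min\{e^{-\psi},\ r^2-|z-P|^2\}.$$
For small $r$, the set is star-shaped with respect to the ball of radius $r/4$ centered at distance $r/2$ along the inner normal.

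**Theorem 4.2.** *Let $D$ be a local domain of exponent $\eta$, and let $\alpha\ge-1/2$. Let $u$ be psh on $D$ with $\int_D\rho^{1+\alpha}\Delta u<\infty$. For every*
$$\beta>\tfrac12\big(\alpha+\max\{\alpha,1-\eta\}\big)$$
*there is $H\in\mathcal O(D)$ with $\int_D|\nabla(u-\operatorname{Re}H)|\rho^\beta<\infty$.*

We normalize the ball to be $B(0,1)$, and write $D(t)=(1-t)D$. Then $D(t)+B(0,t-t')\subset D(t')$ for $t'<t$, and $\rho\simeq t$ on $\partial D(t)$. Below, $t$ is small and constants are independent of $t$.

### 4.2. Two lemmas

**Lemma 4.3.** *Let $\beta>-1$. Let $u$ be smooth and real on $D(t)$, and let $g$ be a holomorphic $1$-form there. Then there is a holomorphic $H$ with*
$$\int_{D(2t)}|\nabla(u-\operatorname{Re}H)|\rho^\beta\le C\int_{D(t)}|\partial u-g|\rho^\beta .$$
*If $\beta>0$, then $H$ can be chosen so that $\int_{D(2t)}|u-\operatorname{Re}H|\rho^{\beta-1}$ has the same bound.*

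*Proof.* The form $\partial g=-\partial(\partial u-g)$ is holomorphic. The mean value property and an integration by parts show that, for $z\in D(2t)$, the quantity $\rho(z)|\partial g(z)|$ is at most a constant times the mean of $|\partial u-g|$ on $B(z,c\rho(z))$. Hence
$$\sup_{D(1/2)}|\partial g|+\int_{D(2t)}|\partial g|\rho^{\beta+1}\le C\int_{D(t)}|\partial u-g|\rho^\beta .$$

Put $H(z)=2\int_0^1g_{sz}(z)\,ds$. The homotopy formula reads
$$g-\tfrac12\partial H=\int_0^1s\,z\lrcorner(\partial g)_{sz}\,ds .$$
Integrate along rays and use $\int_0^x y^\beta dy\simeq x^{\beta+1}$. This gives the first assertion. The second follows from Poincaré's inequality on $B(0,1/2)$ and Hardy's inequality along rays. ∎

**Lemma 4.4.** *Let $\alpha\ge-1/2$ and $\alpha_1>1-\eta$. Let $u$ be smooth and psh on $D(t)$, with $|u|+|\nabla u|\le t^{-C_0}$. Then there is a holomorphic $1$-form $g$ on $D(4t)$ such that*
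$$\int_{D(4t)}|\partial u-g|\rho^{(\alpha+\alpha_1)/2}\le C|\log t|^{C}\Big(1+\int_{D(t)}|u|\rho^{\alpha_1-1}\Big)^{1/2}\Big(\int_{D(t)}\rho^{1+\alpha}\Delta u\Big)^{1/2}.$$

*Proof.* Apply Theorem 3.2 on $D(t)$ with $\gamma=(1-\alpha_1)^+$, $\nu=(\alpha_1-1)^+$ and $L=C|\log t|$. We get $W\ge1+|u|\rho^{-\gamma}$ on $D(2t)$, with
$$\int_{D(2t)} W\rho^\nu\le CL^q\Big(1+\int_{D(t)}|u|\rho^{\alpha_1-1}\Big).\tag{4.1}$$

Convolve $W$ and $-\rho^\eta$ at a very small scale. We may then assume that on $D(4t)$ the functions $\ell=\log W$ and $\psi=-\log\rho$ are smooth and psh, take values in $[0,CL]$, and satisfy $\mathcal L\psi\ge\eta|\partial\psi|^2$.

Put $k=\ell-\gamma\psi$ and $\sigma=ue^{-k}$, so that $|\sigma|\le2$. Differentiating $u=\sigma e^k$ gives
$$\mathcal L\sigma=e^{-k}\mathcal Lu-\sigma\big(\mathcal Lk+|\partial k|^2\big)-2\operatorname{Re}\big(\partial\sigma\,\overline{\partial k}\big).$$
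Since $\mathcal Le^\sigma=e^\sigma(\mathcal L\sigma+|\partial\sigma|^2)$, we obtain
$$\mathcal Le^\sigma\ge ce^{-k}\mathcal Lu-C\big(\mathcal L\ell+\mathcal L\psi+|\partial\ell|^2+|\partial\psi|^2\big).$$
Consequently the function
$$B=|z|^2+L^{-2}\big(e^\sigma+C(1+\ell)^2+C(1+\psi)^2\big)$$
is bounded independently of $t$, and
$$\mathcal LB\ge\mathrm{Id}+\frac{c\,\mathcal Lu}{L^2W\rho^\gamma}.$$

Let $f_j=\bar\partial(\partial u/\partial z_j)$ and $\Gamma=\mathcal L(\psi+B)$. The Cauchy–Schwarz inequality for the nonnegative form $\mathcal Lu$ gives $|f_j|_\Gamma^2\le CL^2W\rho^\gamma u_{j\bar j}$.

Put $b=1+\alpha-\gamma\ge-1/2$. Apply Lemma 2.1 with $a=b^-$ and $\phi=\ell+b^+\psi$; this is allowed because $(3/2)^2<4\eta$. We obtain a holomorphic $1$-form $g$ with
$$\int_{D(4t)}|\partial u-g|^2\,\frac{\rho^b}{W}\le CL^2\int_{D(t)}\rho^{1+\alpha}\Delta u .$$
Since $b+\nu=\alpha+\alpha_1$, the lemma follows from (4.1) and the Cauchy–Schwarz inequality. ∎

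### 4.3. Proof of Theorem 4.2

We may assume $\int\rho^{1+\alpha}\Delta u\le1$. Choose $\alpha_1>\max\{\alpha,1-\eta\}$ and $\varepsilon\in(0,1)$ so that $\beta_0=(\alpha+\alpha_1)/2$ satisfies $\beta_0+\varepsilon<\beta$. After decreasing $\beta$, we may also assume $\beta\le\beta_0+1$.

*Step 1: one scale.* We show that for every small $t$ there is $H_t\in\mathcal O(D(t))$ with $H_t(0)=0$ and
$$\int_{D(t)}|\nabla(u-\operatorname{Re}H_t)|\rho^{\beta_0}\le Ct^{-\varepsilon}.\tag{4.2}$$

Let $u^t$ be the convolution of $u$ at radius $t/2$. On $D(t)$ we have $0\le\mathcal Lu^t\le t^{-C}\mathrm{Id}$ and $\int\rho^{1+\alpha}\Delta u^t\le C$. Moreover $u^t-u=\Delta u*k_t$, where $k_t$ is supported in $B(0,t/2)$ and $\|\nabla k_t\|_1\le Ct$. Therefore
$$\int_{D(t)}|\nabla(u-u^t)|\rho^{\beta_0}\le Ct\int_{D(t/2)}\rho^{\beta_0}\Delta u\le C.\tag{4.3}$$

Put
$$N_j=\inf_H\int_{D(2\cdot16^jt)}|u^t-\operatorname{Re}H|\rho^{\alpha_1-1}.$$
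Hörmander's unweighted estimate, applied to the forms $\bar\partial(\partial u^t/\partial z_i)$, and Lemma 4.3 give $N_0\le t^{-C_0}$. Hence $N_j\le t^{-C_0}$ for every $j$.

Take an almost optimal $H$ for $N_j$. Interior estimates for the Laplacian bound $u^t-\operatorname{Re}H$ and its gradient by a power of $1/t$ on $D(4\cdot16^jt)$. Apply Lemma 4.4 with both exponents equal to $\alpha_1$, and then Lemma 4.3. This gives
$$N_{j+1}\le C|\log t|^C(1+N_j)^{1/2}.$$
Thus $N_j\le Ct^{-\varepsilon}$ for some $j$ independent of $t$.

Now apply Lemma 4.4 once more, with the exponents $\alpha$ and $\alpha_1$, followed by Lemma 4.3. In view of (4.3), this proves (4.2) on $D(C't)$ for a fixed $C'$. It remains to rename $t$.

*Step 2: summation over the scales.* Let $t$ run through the powers of two with $t\le t_0$, for a small $t_0$. Put
$$e_t=H_t-H_{2t},\qquad\tilde e_t(z)=e_t((1-4t)z).$$
Then $\tilde e_t\in\mathcal O(D)$, and $\int_{D(2t)}|\nabla e_t|\rho^{\beta_0}\le Ct^{-\varepsilon}$. Write $\mu=\beta-\beta_0-\varepsilon>0$. Cauchy's estimates give
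$$\int_{D(4t)}|\nabla(e_t-\tilde e_t)|\rho^\beta\le Ct\int_{D(2t)}|\nabla e_t|\rho^{\beta-1}\le Ct^\mu .$$
Since $\beta>-1$, the mean value inequality on balls of radius $t$ gives
$$\int_{D\setminus D(4t)}|\nabla\tilde e_t|\rho^\beta\le Ct^\beta\int_{D(2t)\setminus D(10t)}|\nabla e_t|\le Ct^\mu .$$

On $D(2t)$ define
$$H=H_t-\sum_{s\ge t}\tilde e_s+\sum_{s<t}(e_s-\tilde e_s).$$
The series converges locally uniformly, and the definition does not depend on $t$. Use this formula on the shell $D(2t)\setminus D(4t)$, and add the contributions of the disjoint shells. By (4.2) and the last two estimates,
$$\int_D|\nabla(u-\operatorname{Re}H)|\rho^\beta\le C+C\sum_tt^\mu<\infty .\qquad∎$$

## 5. Applications to zero sets

### 5.1. Statements of the results

**Theorem 5.1.** *Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain with $C^2$ boundary. Let $u\not\equiv-\infty$ be psh, with $\int_\Omega\delta^{1+\alpha}\Delta u<\infty$ for some $\alpha\ge0$. Then for every $\beta>\alpha$ there is $H\in\mathcal O(\Omega)$ such that*
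$$\int_\Omega|u-\operatorname{Re}H|\,\delta^{\beta-1}<\infty .$$

**Theorem 5.2.** *Let $\Omega\subset\mathbb C^n$ be a bounded pseudoconvex domain of finite type with $C^\infty$ boundary. Let $u\not\equiv-\infty$ be psh, with $\int_\Omega\delta^{1-\varepsilon}\Delta u<\infty$ for some $\varepsilon>0$. Then there is $H\in\mathcal O(\Omega)$ such that $u-\operatorname{Re}H\in W^{1,1}(\Omega)$.*

**Corollary 5.3.** *Let $Z$ be a principal divisor in $\Omega$.*

1. *If $\Omega$ is as in Theorem 5.1, then*
$$\inf\Big\{\beta>0:\ Z=\operatorname{div}f\text{ for some }f\text{ with }\int_\Omega\delta^{\beta-1}\log^+|f|<\infty\Big\}=\inf\Big\{\alpha>0:\int_Z\delta^{1+\alpha}<\infty\Big\}.$$
2. *If $\Omega$ is as in Theorem 5.2 and $\int_Z\delta^{1-\varepsilon}<\infty$ for some $\varepsilon>0$, then $Z$ is the divisor of a function of the Nevanlinna class.*

*Proof of the Corollary.* Write $Z=\operatorname{div}f_0$. Apply the theorems to $u=\log|f_0|$, and put $f=f_0e^{-H}$. This gives the inequality $\le$ in (1). The reverse inequality is the classical consequence of Green's formula that $\int_\Omega\delta^{\beta-1}\log^+|f|<\infty$ implies $\int_Z\delta^{1+\beta}<\infty$.

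In (2), the trace inequality for $W^{1,1}$ bounds the integrals of $|\log|f||$ on the level sets of $\delta$. ∎

### 5.2. The Cousin problem with $L^1$ bounds

Let $U$ be relatively open in $\overline\Omega$, and let $s\in\mathbb R$. Denote by $\mathcal B^s(U)$ the space of $F\in\mathcal O(U\cap\Omega)$ such that
$$\int_{K\cap\Omega}|\nabla^NF|\,\delta^{N-s}<\infty\quad\text{for every compact }K\subset U.$$
Here $N$ is a nonnegative integer with $N>s-1$. Cauchy's estimates, and Hardy's inequality along transversal segments, give the following standard facts.

- The space does not depend on $N$.
- Differentiation maps $\mathcal B^s$ into $\mathcal B^{s-1}$.
- Near a boundary point where $\partial_a=\partial/\partial z_a$ is not complex tangent, $\partial_aF\in\mathcal B^{s-1}$ implies $F\in\mathcal B^s$.

**Lemma 5.4.** *Let $\beta>-1$ and $F\in\mathcal B^{-\beta}(U)$. Let $K\subset U$ be compact and $\varepsilon>0$. Then there is $W\in\mathcal P(\Omega)$ with $W\ge|F|$ on $K\cap\Omega$ and $\int_\Omega W\delta^{\beta+\varepsilon}<\infty$.*

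*Proof.* Since majorants can be added, it suffices to work in a small ball. Suppose that $\overline\Omega\cap\overline B(P,r)\subset U$, that $W\ge|F|$ on $\Omega\cap B(P,r)$, and that $\int W\delta^{\beta_1}<\infty$. At the start, $W=C\delta^{-M}$ has these properties for large $M$ and $\beta_1$.

Let $\chi$ be a cutoff supported in a small ball $B(0,r')$ and equal to $1$ near $0$. On $\Omega\times B(P,r-r')$, solve
$$\bar\partial v=F(z)\,\bar\partial\big(\chi(z-\zeta)\big)$$
by (2.2), with $\phi=\log W(z)+2n\log|z-\zeta|$. The singularity of the weight forces $v$ to vanish on the diagonal. So $\widetilde F=\chi(z-\zeta)F(z)-v$ is holomorphic and $\widetilde F(z,z)=F(z)$.

Put $W'(z)=C\|\widetilde F(z,\cdot)\|_{L^2}$. Its logarithm is psh, and $W'\ge|F|$ on $\Omega\cap B(P,r-2r')$ if $C$ is large. Since $|F|^2/W\le|F|$ on $\Omega\cap B(P,r)$, we have $\int W'^2\delta^\beta/W<\infty$. Hence
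$$\int(1+W')\,\delta^{(\beta+\beta_1)/2}<\infty.$$
This halves $\beta_1-\beta$. Finitely many repetitions, with $r'$ small, prove the lemma. ∎

Suppose for a moment that $\Omega$ is smooth and of finite type. Catlin [Ca] constructs, near each boundary point, smooth psh functions $\lambda_t$ with $|\lambda_t|\le1$ and $\mathcal L\lambda_t\ge ct^{-4\varepsilon_0}\mathrm{Id}$ on $\{\delta<t\}$. Here $\varepsilon_0>0$, and we may take $\varepsilon_0\le1/2$.

With fixed cutoffs $\chi_j$, the functions $\Lambda_t=\sum_j\chi_j^2e^{\lambda_{t,j}}+C|z|^2$ are uniformly bounded and psh on $\Omega$, and satisfy the same lower bound. The dyadic sum $\Lambda=|z|^2+\sum_tt^{2\varepsilon_0}\Lambda_t$ is therefore bounded, and
$$\mathcal L\Lambda\ge c\,\delta^{-2\varepsilon_0}\mathrm{Id}\tag{5.1}$$
in the sense of currents (compare [St]).

A *Cousin datum of order $s$* is a finite relatively open cover $(U_i)$ of $\overline\Omega$, with functions $H_i\in\mathcal O(U_i\cap\Omega)$ such that $H_i-H_k\in\mathcal B^s(U_i\cap U_k)$. Let $(\chi_i)$ be a smooth partition of unity subordinate to the cover.

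**Lemma 5.5.** *Let $(H_i)$ be a Cousin datum of order $-\beta$, with $\beta>-1$, and let $\varepsilon>0$. There is $v$ such that $\sum\chi_kH_k-v$ is holomorphic on $\Omega$ and $\int|v|\delta^{\beta+\varepsilon}<\infty$. If $\Omega$ is smooth and of finite type and $\beta\ge1$, one can obtain $\int|v|\delta^{\beta-\varepsilon_0/2}<\infty$.*

*Proof.* The form $f=\bar\partial\sum\chi_kH_k$ equals $\sum_k(H_k-H_i)\bar\partial\chi_k$ on $U_i$. Lemma 5.4 gives $W\in\mathcal P(\Omega)$ with $|f|\le W$ and $\int W\delta^{\beta+\varepsilon}<\infty$. By (2.2), there is a solution of $\bar\partial v=f$ with $\int|v|^2\delta^{\beta+\varepsilon}/W<\infty$.

In the finite type case, take $\varepsilon=\varepsilon_0/2$ and add $\Lambda$ to the weight. Hörmander's estimate and (5.1) give
$$\int|v|^2\,\frac{\delta^{\beta-3\varepsilon_0/2}}W\le C\int W\delta^{\beta+\varepsilon_0/2}<\infty.$$
In both cases the Cauchy–Schwarz inequality finishes the proof. ∎

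### 5.3. Proof of Theorem 5.1

Fix $\alpha<\beta'<\beta$. Cover $\partial\Omega$ by finitely many sets $U_i=\overline\Omega\cap B(P_i,r_i)$ such that each $U_i\cap\Omega$ is a local domain of exponent close to $1$. Theorem 4.2 gives functions $H_i$ such that $|\nabla(u-\operatorname{Re}H_i)|\delta^{\beta'}$ is integrable on compact subsets of $U_i$. By Hardy's inequality, so is $|u-\operatorname{Re}H_i|\delta^{\beta'-1}$.

Add $U_0=\Omega$ and $H_0=0$. Then $(H_i)$ is a Cousin datum of order $1-\beta'<1$. Lemma 5.5 gives $H\in\mathcal O(\Omega)$ with $H-H_i\in\mathcal B^{1-\beta}(U_i)$ for every $i$. This is the required function. ∎

### 5.4. Proof of Theorem 5.2

We may assume $\varepsilon\le1/2$. Apply Theorem 4.2 with $\alpha=-\varepsilon$, $1-\eta<\varepsilon$ and $\beta=0$. As above, we obtain a Cousin datum $(H_i)$ of order $1$ such that $u-\operatorname{Re}H_i$ is locally in $W^{1,1}$ on $U_i$, up to the boundary. This order is just outside the range of Lemma 5.5, so we improve the datum first.

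**Claim.** *For every Cousin datum $(H_i)$ of order $s\ge1$, there is a datum $(H'_j)$ of order $s+\varepsilon_0/2$ with $H'_j-H_i\in\mathcal B^s$ on all overlaps.*

*Proof of the Claim.* Put $\varepsilon_1=\varepsilon_0/2$ and fix an integer $N>s+1$. For each multi-index $I$ of length $N$, apply Lemma 5.5 to $(\partial^IH_i)$. We get a holomorphic function
$$T_I=\sum_k\chi_k\,\partial^IH_k-v_I,\qquad\int|v_I|\,\delta^{N-s-\varepsilon_1}<\infty .$$
In particular, $T_I-\partial^IH_i\in\mathcal B^{s-N}(U_i)$.

For $|J|=N-1$, consider the holomorphic functions
$$R=\partial_aT_{J+e_b}-\partial_bT_{J+e_a}.$$
The derivatives of order $N+1$ of the $H_k$ cancel. So on $U_i$, the function $R$ is a sum of first derivatives of the $v_I$ and of bounded multiples of the functions $\partial^I(H_k-H_i)$. The mean value property and an integration by parts, as in Lemma 4.3, give
$$R\in\mathcal B^{s-N-1+\varepsilon_1}(\overline\Omega).\tag{5.2}$$

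Near a boundary point, choose $a$ so that $\partial_a$ is not complex tangent. Integrating in $z_a$ from a fixed interior value, we find a holomorphic $H'$ with $\partial_a^NH'=T_{Ne_a}$. Then $\partial_a^N(H'-H_i)\in\mathcal B^{s-N}$, so $H'-H_i\in\mathcal B^s$.

For $|I|=N$ we have
$$\partial_a^N(\partial^IH'-T_I)=\partial^IT_{Ne_a}-\partial_a^NT_I .$$
Exchanging one index at a time, we see that the right side is a sum of derivatives of order $N-1$ of the functions $R$. By (5.2) it lies in $\mathcal B^{s-2N+\varepsilon_1}$. Hence $\partial^IH'-T_I\in\mathcal B^{s-N+\varepsilon_1}$.

Since the $T_I$ are global, any two such functions $H'$ differ by an element of $\mathcal B^{s+\varepsilon_1}$. Finitely many of them, together with the function $0$ on $\Omega$, form the required datum. ∎

Apply the Claim finitely many times, until the order exceeds $2n+2$. We obtain a datum $(H''_j)$ with $H''_j-H_i\in\mathcal B^1$, whose differences are $C^1$ up to the boundary. The form $\bar\partial\sum\chi_jH''_j$ is then closed and lies in $W^{1,2}(\Omega)$.

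By Kohn's theorem [Ko], on a smoothly bounded pseudoconvex domain every closed $(0,1)$-form in $W^{1,2}$ is $\bar\partial v$ for some $v\in W^{1,2}$. Thus $H=\sum\chi_jH''_j-v$ is holomorphic, and $H-H_i\in\mathcal B^1(U_i)$ for every $i$. Hence $u-\operatorname{Re}H\in W^{1,1}(\Omega)$. ∎

## 6. Additional remarks

No form of geometric separation is used. Corollary 5.3 therefore applies to domains with boundary points like that of Herbort's example, where extremal bases do not exist [CD, Section 7.2].

Finite type enters only in the gluing of Section 5.4. By Theorem 4.2, the conclusion of Theorem 5.2 holds near each boundary point of any pseudoconvex domain with $C^2$ boundary. We have not proved the global version of that conclusion in infinite type.

The theorems determine the critical exponents, but they make no claim at the endpoints $\beta=\alpha$ and $\varepsilon=0$. The method does not reach those cases, because Theorem 3.2 loses a power of $L$.

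## 7. Appendix

*Proof of Lemma 2.1.* Assume that the right side is finite. By taking weak limits, it suffices to work on a pseudoconvex open set $G'\Subset G$. Put
$$\Phi=\phi+B+\psi,\qquad\psi_*=\tfrac12(1+a)\psi.$$
Let $v$ be the solution of minimal norm in $L^2(G',e^{\psi_*-\Phi})$. Then $ve^{\psi_*}$ is orthogonal to the holomorphic functions in $L^2(G',e^{-\Phi})$. Since $\mathcal L\Phi\ge\Gamma$, Hörmander's estimate gives
$$\int_{G'}|v|^2e^{2\psi_*-\Phi}\le\int_{G'}|f+v\bar\partial\psi_*|_\Gamma^2\,e^{2\psi_*-\Phi}.$$
We have $|\bar\partial\psi_*|_\Gamma\le(1+a)/(2\sqrt\eta)<1$, so the term containing $v$ can be absorbed on the left. Finally, $2\psi_*-\Phi=a\psi-B-\phi$. ∎
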